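# Tidal amplification in inspiralling neutron-star binaries beyond the third post-Newtonian order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the effective-one-body (EOB) model, the quadrupolar tidal attraction between two neutron stars is multiplied by a relativistic amplification factor. For comparable masses this factor is known through the third post-Newtonian (3PN) order. We extend it further, for any mass ratio. The family of circular orbits, continued to masses of opposite sign, contains an exact solution of Einstein's equations, Bondi's self-accelerating pair. Combining this solution with the two extreme-mass-ratio limits, we obtain the 4PN term up to one constant, which is degenerate with a cubic Love number of the star. We also obtain the 4PN and 5PN logarithms and the 5.5PN term, with no undetermined constant. The method reproduces the known 2PN tidal term and a relation among the 3PN, 4PN and 5PN point-mass coefficients.

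## I. Introduction

Tides make the late inspiral of a neutron-star binary sensitive to the equation of state of dense matter. In the EOB description [1], their conservative effect is a Newtonian potential times an amplification factor $\hat A(u)$, where $u$ is the gravitational potential of the binary. Baiotti *et al.* [2] took $\hat A=1+\frac54u+\bar\alpha_2u^2$ for equal masses and let $\bar\alpha_2$ stand for all unknown higher orders. Their simulations gave $40\lesssim\bar\alpha_2\lesssim130$.

Calculation has since replaced part of this fit. Bini, Damour and Faye [3] found the true 2PN coefficient, $85/14$ for equal masses. Mandal *et al.* [4] reached 3PN order, where the post-adiabatic Love number starts to run. Schulze *et al.* [5] transcribed that result, and the scattering calculation of Ref. [6], into EOB form. To our knowledge, 3PN is the highest order available for comparable masses on circular orbits. Higher orders are known to first order in the mass of the deformed body [7,8]. The opposite limit, a particle orbiting a star, was studied in Ref. [9], which treats the static quadrupole mode analytically.

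Our aim is to go beyond 3PN order at arbitrary mass ratio. We use the polynomial dependence of PN quantities on the masses, an idea that has been very productive for point masses [10]. The new ingredient is an additional point at which these polynomials can be evaluated exactly. When the two masses nearly cancel, a circular orbit turns into Bondi's runaway motion, whose metric is known in closed form [11]. The strut-supported two-body metric has recently been related to the static potential [12], but we know of no earlier use of the strut-free solution to fix the orbital dynamics. The results are Eqs. (30)–(32).

Section II sets up the EOB description, and Sec. III establishes the mass dependence. Section IV evaluates the tidal field in three limits and tests the method. Section V derives the new terms, and Sec. VI summarizes them and their limitations. Two appendices contain the perturbative details.

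We set $G=c=1$. Body A is deformed and body B is its companion; for two stars one adds the terms with A and B exchanged. We write $M=m_A+m_B$, $X=m_A/M$, $X_B=1-X$ and $\nu=XX_B$. We work to first order in the deformability $\lambda$ of A, and count PN orders relative to the Newtonian tide.

## II. Analytical framework

### A. Effective-one-body description of the conservative dynamics

For circular orbits of EOB radius $r=M/u$ and reduced angular momentum $j$, the energy is $E=Mh$, with

$$h^2=1+2\nu(\hat H_{\rm eff}-1),\qquad \hat H_{\rm eff}^2=A\,(1+j^2u^2).$$

The radial potential is

$$A=A^0-\kappa_Au^6\hat A(u;X),\qquad \kappa_A=\frac{3\lambda X_B}{XM^5}. \tag{1}$$

Its point-mass part is known through 4PN order [13]:

$$A^0=1-2u+2\nu u^3+a_4\nu u^4+\left[\left(a_5+\tfrac{64}{5}\Lambda\right)\nu+a_5'\nu^2\right]u^5, \tag{2}$$

where $\Lambda=\ln(16e^{2\gamma_E}u)$ and

$$a_4=\tfrac{94}{3}-\tfrac{41}{32}\pi^2,\qquad a_5=\tfrac{2275}{512}\pi^2-\tfrac{4237}{60},\qquad a_5'=-a_4-\tfrac{11}{2}.$$

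Define $\sigma^2=A+uA'/2$ and $N=\nu\,\partial_\nu A/(2\sigma)$. The circular-orbit condition gives $\hat H_{\rm eff}=A/\sigma$, and the frequency $\Omega$ obeys

$$x^3\equiv(M\Omega)^2=-\frac{u^3A'}{2h^2}. \tag{3}$$

The redshift $z_A=d\tau_A/dt$ equals $\partial E/\partial m_A$ at fixed angular momentum [14], so that

$$hz_A=X+X_B\left[\sigma+(1-2X)N\right]. \tag{4}$$

A small change of $E$ at fixed angular momentum equals the change $\delta F$ of the free energy at fixed $\Omega$. It corresponds to

$$\delta A=\frac{2h\sigma}{M\nu}\,\delta F. \tag{5}$$

The tidal action is $\frac{\lambda}{4}\int\mathcal E_{ab}\mathcal E^{ab}d\tau_A$. To first order in $\lambda$ it may be evaluated on the point-mass solution [3], which gives $\delta F=-\frac\lambda4z_A\mathcal E_{ab}\mathcal E^{ab}$. We parametrize the radial, tangential and normal eigenvalues of the tidal tensor by

$$\mathcal E_\perp=\frac{m_B}{r^3}e_0,\qquad \mathcal E_\phi-\mathcal E_r=\frac{3m_B}{r^3}e_2 .$$

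Equations (4) and (5) then give

$$\hat A=W\hat J,\qquad \hat J=\tfrac14e_0^2+\tfrac34e_2^2,\qquad W=h\sigma z_A, \tag{6}$$

with

$$\begin{aligned}W={}&1-\left(3-\tfrac32X\right)u-\tfrac98Xu^2+\left(\tfrac{69}{16}X-\tfrac{23}{2}X^2+\tfrac{15}{2}X^3-2X^4\right)u^3\\&+\left[-\tfrac{405}{128}X+\tfrac{15}{4}\nu X+a_4\nu\left(\tfrac72-3X+X^2\right)\right]u^4+\dots\end{aligned} \tag{7}$$

### B. Renormalization of the tidal field

The tidal field at a self-gravitating body is defined only up to local terms built from $m_A$ and the tidal moments. Terms with one or three powers of $m_A$ are excluded by parity and time reversal. The leading freedom is therefore

$$\delta\mathcal E_{ab}=m_A^2\left(c_1\ddot{\mathcal E}_{ab}+c_2\,\mathcal E_{c\langle a}\mathcal E_{b\rangle c}+c_3\,\mathcal B_{c\langle a}\mathcal B_{b\rangle c}\right), \tag{8}$$

where $\mathcal B_{ab}$ is the gravitomagnetic tidal tensor. The three terms enter at 3PN, 3PN and 4PN order. They amount to shifts of the post-adiabatic coupling $\dot{\mathcal E}^2$ and of the cubic couplings $\mathcal E^3$ and $\mathcal E\mathcal B^2$, which are independent properties of the star.

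The next terms are $m_A^4\mathcal E_{cd\langle a}\mathcal E_{b\rangle cd}$ and $m_A^4\mathcal E_{abcd}\mathcal E_{cd}$, at 5PN order. All others start at 6PN.

The coefficient $c_1$ runs with the renormalization length $R_0$ [4]. The bilinear terms just listed do not. If they did, static second-order perturbations of a Schwarzschild black hole would contain a term $r^2\ln r$. These perturbations are finite polynomials in $r$, for all multipoles and both parities [15].

We fix $c_1$ in Sec. IV B and $c_2$ in Sec. IV C. The two choices are independent, because each of these terms vanishes in the configuration used to fix the other.

## III. Characterizing the mass dependence

### A. Power series in the masses

Consider the time-symmetric near-zone dynamics in harmonic coordinates. It is Poincaré covariant, and each order in $G$ is polynomial in the masses.

Suppose that both worldlines are orbits of one Killing vector $k$ of the flat background. Suppose also that their separation, of length $r_h$, is orthogonal to both velocities, and let $\Gamma$ be their relative Lorentz factor. Boosts orthogonal to the separation preserve simultaneity and $r_h$. Once accelerations are eliminated with the equations of motion, a dimensionless scalar at either body is therefore a power series in $m_A/r_h$, $m_B/r_h$ and $\Gamma^2-1$. Its coefficients are independent of the masses, and may contain the logarithms of $r_h$ produced by renormalization.

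On worldline $i$ write $k=N_iu_i$, with $u_i$ the flat-space four-velocity. Let $b_i$ be $r_h$ times the proper acceleration of body $i$ towards its companion, so that $b_A=m_B/r_h+\dots$. The gradient of $k$ is a constant antisymmetric tensor. Contracting $k(y_B)-k(y_A)$ with $u_A$ and with $u_B$ thus gives

$$\Gamma N_B=(1+b_A)N_A,\qquad \Gamma N_A=(1+b_B)N_B.$$

Hence

$$\Gamma^2=(1+b_A)(1+b_B),\qquad \frac{N_B^2}{N_A^2}=\frac{1+b_A}{1+b_B}. \tag{9}$$

Iterating the first equation gives $\Gamma^2-1=M/r_h+\dots$ as a power series in $m_A/r_h$ and $m_B/r_h$. No inverse power of $M$ appears. It follows that $r_h^3\mathcal E_{ab}/m_B$ and $z_B/z_A$ are power series in these two variables.

The same series describe two kinds of motion. For positive masses, $\Gamma>1$ and the orbit is circular. On the curve $\Gamma=1$, which lies near $M=0$, the bodies are at rest relative to each other and accelerate uniformly.

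The 4PN tail is nonlocal and needs a separate argument. It adds to the near-zone metric a term proportional to $Mx^ax^b\int d\tau\ln\tau\,I^{(7)}_{ab}(t-\tau)$, where $x^a$ is measured from the centre of mass and $I_{ab}$ is the quadrupole moment of the binary [16]. For circular orbits, $I_{ab}\propto m_Am_Br^2/M$ and $\Omega^2=M/r^3$, and body A is at distance $X_Br$ from the centre. The tail contributions to $\mathcal E_{ab}$, $b_A$ and $z_A$ are then proportional to

$$m_Am_BM^3,\qquad m_Am_B^2M^2,\qquad m_Am_B^3M, \tag{10}$$

respectively, times $\ln(\Omega r)$ plus a constant. These are also polynomial. Each contains a factor $M$, and so does the infrared pole of the local part, which the tail cancels.

### B. An invariant radius

The combination $(z_B-z_A)/(z_B+z_A)$ is odd under exchange of the bodies, so it is divisible by $m_B-m_A$. Define $\rho$ by

$$\frac{z_B-z_A}{z_B+z_A}=\frac34\,\frac{m_B-m_A}{\rho}. \tag{11}$$

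Then $r_h/\rho=1+\dots$ is a power series in the masses, and $\rho$ can replace $r_h$ above. Unlike $r_h$, it is gauge invariant. It is also independent of the normalization of $k$.

Equation (4) gives

$$\frac M\rho=\frac43\,\frac{1-\sigma-N}{1+\sigma+(1-4\nu)N}.$$

Through 4PN order, the only term in the expansion of $r/\rho$ that is not polynomial in the masses is $2\nu^2u^3$. We remove it with

$$\bar u\equiv M/\bar r=u\,(1+2\nu^2u^3+\dots).$$

With $n=m_Am_B/\bar r^2$, the result is

$$\frac{\bar r}{\rho}=1+\tfrac32\bar u-\tfrac73n+\tfrac{45}{16}\bar u^2-\left(\tfrac43a_4+7\right)\bar un+\left(\tfrac32+a_4-\tfrac{11}{6}a_5'\right)n^2+\dots \tag{12}$$

The omitted terms through 4PN order are multiples of $\bar u^3$, $\bar u^4$ and $\bar u^2n$. We take Eq. (12), with these terms included, as the definition of $\bar r$.

Now set $\bar J=\bar r^6\mathcal E_{ab}\mathcal E^{ab}/(6m_B^2)$. We have shown that, through 4PN order,

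$$\bar J=\sum_{k=0}^4\ \sum_{l=0}^k j_{kl}\,X^l\bar u^k+\text{logarithms}. \tag{13}$$

Returning to the EOB radius,

$$\hat J(u)=\bar J(u)+12\nu^2u^3+14\nu^2\hat J_1u^4, \tag{14}$$

where $\hat J_1$ is the 1PN coefficient of $\hat J$. The bound on the degree in Eq. (13) also holds for $e_0$ and $e_2$ separately, when they are normalized with $\bar r$.

## IV. Three limits of the tidal field

### A. Light star

For $X\to0$ the star follows a Schwarzschild geodesic, and

$$e_0=\frac1{1-3u},\qquad e_2=\frac{1-2u}{1-3u},\qquad \hat A=1+\frac{3u^2}{1-3u}. \tag{15}$$

The term linear in $X$ is known from self-force theory [7]. Appendix A recalls its transcription, which gives

$$\begin{aligned}\partial_X\hat A\big|_{X=0}={}&\tfrac52u+\tfrac18u^2+\left(\tfrac{1905}{256}\pi^2-\tfrac{3487}{16}\right)u^3\\&+\left(\tfrac{4114603}{9600}-\tfrac{25337}{1024}\pi^2-\tfrac{704}{5}\Lambda\right)u^4+\dots\end{aligned} \tag{16}$$

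### B. Heavy star

For $X\to1$ we use reciprocity. Give A a test quadrupole $Q^{ab}$, which perturbs its Schwarzschild field by $h_{\mu\nu}$. The interaction Lagrangian $-\frac12Q^{ab}\mathcal E_{ab}$ can also be evaluated at B. There it equals $\frac12m_Bh_{\mu\nu}k^\mu k^\nu/\sqrt{1-3u}$, with $k=\partial_t+\Omega\partial_\phi$.

Hence $e_m=g_m/\sqrt{1-3u}$, where $g_m$ is $h_{\mu\nu}k^\mu k^\nu$ for the even $(\ell=2,m)$ mode, divided by its Newtonian value. Appendix B gives

$$g_0=1+2u+\tfrac{51}{14}u^2+\tfrac{46}{7}u^3+\tfrac{250}{21}u^4, \tag{17}$$

$$g_2=1+\tfrac{209}{42}u^2+\left(\tfrac{856}{105}\ln\tfrac r{R_0}-\tfrac{4667}{315}\right)u^3+\left(\tfrac{24449}{525}-\tfrac{256}{15}\Lambda\right)u^4. \tag{18}$$

The normalization of the mode adopted there fixes $c_1$. Since $W=\sqrt{1-3u}$ at $X=1$,

$$\begin{aligned}\hat A(u;1)={}&1+\tfrac52u+\tfrac{849}{56}u^2+\tfrac{2867}{240}u^3+\tfrac{22990787}{156800}u^4\\&+\tfrac{428}{35}u^3\left(1+\tfrac32u\right)\ln\tfrac r{R_0}-\tfrac{128}{5}u^4\Lambda+\dots\end{aligned} \tag{19}$$

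### C. Runaway pair

The exact solution with $\Gamma=1$ is a static Weyl metric [11], with $g_{TT}=-e^{2U}$. The function $U$ is the Newtonian potential of three rods on the symmetry axis, whose coordinate we call $Z$.

The half-line $Z<0$ is the acceleration horizon. It contributes a factor $2tZ$ to $e^{2U}$ on the axis $Z>0$, where from now on $t$ is a positive parameter. Each body is a rod with centre $Z_i$ and signed half-length $\mu_i$. Outside itself it contributes the factor

$$\frac{|Z-Z_i|-\mu_i}{|Z-Z_i|+\mu_i}.$$

For a given body, let $\mathcal U$ be the potential of the other two rods. We use the following properties of distorted black holes [17].

- The axis is free of struts when $\mathcal U$ takes the same value $\mathcal U_0$ at both ends of each body's rod.
- The irreducible mass is $m_i=\mu_ie^{-\mathcal U_0}$. The redshift, which is $4m_i$ times the surface gravity [18], is $z_i=e^{\mathcal U_0}$.
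- With $Z=Z_i+\mu_iy$, the horizon metric is $4m_i^2(dy^2/\Phi+\Phi\,d\phi^2)$, where $\Phi=(1-y^2)e^{-2(\mathcal U-\mathcal U_0)}$.

For the negative mass these formulas are continued analytically, order by order in $\mu_B$.

Up to an overall scale, the equilibrium conditions are solved by

$$\mu_A=t(1+t),\qquad \mu_B=-t(1-t),\qquad Z_{A,B}=\frac{(1+t^2)(1\pm t)}{2t}.$$

Indeed, substitution on rod A gives $e^{2\mathcal U_0}=(1+t)^3$ and

$$e^{-2(\mathcal U-\mathcal U_0)}=1+\frac{2t^3(1-y^2)}{(1+ty)(1+t^2+2t^2y)},$$

which equals 1 at $y=\pm1$. The expressions for B follow from $t\to-t$, $Z\to-Z$. Therefore

$$m_A=\frac t{\sqrt{1+t}},\qquad m_B=-\frac t{\sqrt{1-t}},\qquad z_{A,B}=(1\pm t)^{3/2}. \tag{20}$$

The series of Sec. III describe this solution to the accuracy we need, for three reasons.

1. The masses are $O(t)$, but $M=O(t^2)$. The 4PN terms that contain a factor $M$, which include all tail terms, are thus $O(t^5)$ or smaller.
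2. The near zone ends at a distance $1/t$, where the field of the pair is $O(t^3)$. Nonlinear wave-zone effects are therefore $O(t^6)$. They affect neither $z_B/z_A$ through $t^5$ nor the tidal field through relative order $t^4$.
3. Finite-size corrections to the redshifts are $O(m^4\mathcal E^2)=O(t^6)$.

Equations (11) and (20) give $\ln\rho=\frac{19}{24}t^2+\frac{95}{576}t^4$. Solving Eq. (12) then yields

$$\ln\bar r=\tfrac{13}{8}t^2+\left(\tfrac{147}{64}+\tfrac32a_4\right)t^4+\dots,$$

so that

$$X\bar u=t-\tfrac12t^2-\tfrac54t^3+\tfrac12t^4+\dots,\qquad \bar u=-t^2+t^4+\dots \tag{21}$$

We read the tidal field from the Gaussian curvature of the horizon of A, which is $-\Phi''/(8m_A^2)$. In linear theory its quadrupole part is $-\mathcal E_rP_2(y)$ [19]. At second order, this projection differs from any covariant definition of $\mathcal E_r$ only by the local terms of Sec. II B. We fix $c_2$ by requiring the two to agree. Two integrations by parts give

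$$\mathcal E_r=\frac{15}{16m_A^2}\int_{-1}^1(\Phi-1+y^2)\,dy=\frac{15}{8}\,t(1+t)\int_{-1}^1\frac{(1-y^2)^2\,dy}{(1+ty)(1+t^2+2t^2y)}.$$

Expanding in $t$,

$$\mathcal E_r=2t(1+t)\left(1-\tfrac67t^2+\tfrac27t^3+\tfrac{31}{21}t^4+\dots\right).$$

By axial symmetry, $e_0$ and $e_2$ normalized with $\bar r$ both equal $e=-\bar r^3\mathcal E_r/(2m_B)$. We find $e=1+\frac12t+\frac{95}{28}t^2+\dots$ and

$$\bar J=e^2=1+t+\tfrac{197}{28}t^2+\tfrac{213}{28}t^3+\left(\tfrac{96011}{2352}+9a_4\right)t^4+\dots \tag{22}$$

### D. Tests of the method

*Point masses.* The four-momentum of the runaway pair is invariant under a boost and a rotation, so $E=0$. Equation (20) also gives $m_A^3z_A+m_B^3z_B=0$. With $\epsilon=1/\nu$ and Eq. (4), these two conditions read

$$2A=(2-\epsilon)\sigma,\qquad 2A=2-4\epsilon+\epsilon^2+(4-\epsilon)N.$$

We insert the point-mass potential through 5PN order, and call $a_6''$ the coefficient of $\nu^3u^6$. The first condition gives

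$$u=\epsilon-\tfrac14\epsilon^2-\left(\tfrac{11}{4}+a_4+\tfrac32a_5'+2a_6''\right)\epsilon^3+\dots$$

The second then holds identically through $\epsilon^2$. At order $\epsilon^3$ it requires

$$a_4+a_5'+a_6''=-\tfrac32. \tag{23}$$

The published values $a_4+a_5'=-\frac{11}{2}$ [13] and $a_6''=4$ [10] satisfy this relation. The continuation in the masses is thus confirmed by terms up to 5PN order and up to third order in $\nu$.

*Tides at 2PN order.* The 2PN coefficients of $e_0$ and $e_2$ are quadratic in $X$, so the geodesic, heavy-star and runaway values fix them. Equations (15), (17), (18) and (21), together with the expansion of $e$, give

$$\begin{aligned}e_0&=1+\left(3+\tfrac12X\right)u+\left(9-\tfrac{45}{8}X+\tfrac{93}{14}X^2\right)u^2,\\ e_2&=1+\left(1+\tfrac12X\right)u+\left(3+\tfrac{17}{24}X+\tfrac{65}{14}X^2\right)u^2 .\end{aligned}$$

It follows that

$$\hat J=1+(3+X)u+\left(12-\tfrac14X+\tfrac{295}{28}X^2\right)u^2+\dots \tag{24}$$

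This is the result of Ref. [3], recovered without the 2PN two-body metric or any self-force input.

## V. Amplification beyond 3PN order

### A. Logarithmic and half-integer terms

Logarithms arise from the running at the star and from tails in the wave zone. By Sec. II B, the only running through 5PN order is that of $c_1$. Its coefficient, rederived in Eq. (B3), adds $\frac{428}{105}m_A^2\dot{\mathcal E}_{ab}\dot{\mathcal E}^{ab}\ln(r/R_0)$ to $\mathcal E_{ab}\mathcal E^{ab}$.

In the frame of the star, the tidal field rotates at the rate $\varpi=(\Omega-\Omega_S)/z_A$, where $\Omega_S$ is the spin-precession frequency. With $\Delta=1-2X$, Ref. [20] gives

$$\frac{\Omega_S}{\Omega}=\left(\tfrac34+\tfrac34\Delta+\tfrac12\nu\right)x+\left[\tfrac9{16}+\tfrac54\nu-\tfrac1{24}\nu^2+\Delta\left(\tfrac9{16}-\tfrac58\nu\right)\right]x^2 .$$

Equations (3) and (4) then yield $M^2\varpi^2=u^3(1-\nu u-\frac{27}{4}\nu u^2)$. Only the $e_2$ part of the field rotates, and it oscillates at frequency $2\varpi$. The running therefore contributes $\frac{428}{35}X^2u^3\mathcal D\ln(r/R_0)$ to $\hat A$, where

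$$\begin{aligned}\mathcal D\equiv\frac{We_2^2M^2\varpi^2}{u^3}={}&1+\left(-1+\tfrac32X+X^2\right)u\\&+\left(1-\tfrac{107}{24}X+\tfrac{100}{7}X^2+\tfrac52X^3\right)u^2+\dots\end{aligned} \tag{25}$$

For the tails we use two known results for circular orbits, with $\mathcal F$ the instantaneous energy flux. Through 5PN order, the logarithmic part of the free energy is $E\mathcal F\ln x$ [21]. The first half-integer term is the tail of tail, $\frac{214\pi}{105}E^2\Omega\mathcal F$ [13].

Both follow from wave-zone actions that depend on the source only through $E$ and its multipole moments. They therefore apply to deformable bodies. We treat them as perturbations of the tidally interacting binary, so that Eq. (5) gives

$$A_{\rm tail}=\frac{2h^2\sigma}{\nu}\,\mathcal F\left[\ln u+\frac{214\pi}{105}x^{3/2}\right]. \tag{26}$$

The flux is needed to 1PN order [22]:

$$\mathcal F=\frac{32}{5}\nu^2x^5\left[1+f_1x+\frac{\kappa_Ax^5}{X_B}\left(6-4X+\frac{P}{84}x\right)\right],$$

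where $f_1=-\frac{1247}{336}-\frac{35}{12}\nu$ and $P=-704-1803X+4501X^2-2170X^3$.

At $\kappa_A=0$, Eq. (26) returns the known point-mass terms,

$$\tfrac{64}{5}\nu u^5\left[1-\left(\tfrac{1751}{336}+\tfrac94\nu\right)u\right]\ln u+\tfrac{13696}{525}\pi\nu u^{13/2}. \tag{27}$$

The tidal potential $-\kappa_Au^6(1+\frac52Xu)$ changes the kinematic factors at fixed $u$ by

$$\delta\ln x=\kappa_Au^5\left[1+\left(\tfrac{35}{12}X-\tfrac23\nu\right)u\right],\qquad \delta\ln(h^2\sigma)=2(\nu-1)\kappa_Au^6 .$$

The logarithmic term of Eq. (27) is thus multiplied by $1+\kappa_Au^5(T_0+T_1u)$, with

$$T_0=\frac{11-9X}{X_B},$$

$$T_1=-2+\tfrac{175}{12}X-\tfrac43\nu+f_1+\frac1{X_B}\left[\frac P{84}+\left(\tfrac53\nu-f_1\right)(6-4X)\right].$$

The half-integer term is multiplied by $1+\kappa_Au^5(T_0+\frac32)$. Dividing the tidal part by $-\kappa_Au^6$, we obtain

$$\hat A_{\rm tail}=-\tfrac{64}{5}X(11-9X)\,u^4\ln u+\beta_5u^5\ln u-\tfrac{6848}{525}\pi X(25-21X)\,u^{11/2}, \tag{28}$$

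$$\beta_5=\tfrac{66056}{105}X-\tfrac{39496}{105}X^2-\tfrac{1792}{3}X^3+\tfrac{2048}{5}X^4 .$$

Two independent calculations check this result. The terms linear in $X$ agree with the self-force values $-\frac{704}{5}$, $\frac{66056}{105}$ and $-\frac{6848}{21}\pi$ of Appendix A. At $X=1$ the two logarithmic coefficients are $-\frac{128}{5}$ and $\frac{6848}{105}$, as found from the Regge–Wheeler equation in Appendix B.

### B. The 4PN coefficient

We now evaluate Eq. (13) on the runaway solution, using Eqs. (21) and (24). The logarithms drop out, because $\varpi=0$ there and the tail terms contain a factor $M$. The orders $t^3$ and $t^4$ of Eq. (22) give

$$-\tfrac54+\tfrac14-\tfrac{295}{28}+j_{33}=\tfrac{213}{28},$$

$$\tfrac{123}{8}-\tfrac{2655}{112}-j_{32}-\tfrac32j_{33}+j_{44}=\tfrac{96011}{2352}+9a_4 .$$

Hence

$$j_{33}=\tfrac{134}{7},\qquad j_{44}-j_{32}=\tfrac{45785}{588}+9a_4 . \tag{29}$$

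Let $\alpha_k=\sum_l\alpha_{kl}X^l$ be the coefficient of $u^k$ in $\hat A$, after the terms in $\Lambda$ and $\ln(r/R_0)$ are set apart. Multiplying Eq. (14) by Eq. (7) gives

$$\alpha_{34}=10,\qquad \alpha_{33}=j_{33}-\tfrac{39}{56},\qquad \alpha_{32}=j_{32}-\tfrac{913}{28},$$

$$\alpha_{45}=30,\qquad \alpha_{44}=j_{44}-\tfrac{389}{14}-a_4 ,$$

and no higher powers of $X$ occur.

Equations (15) and (16) supply $\alpha_{k0}$ and $\alpha_{k1}$. At 3PN order, Eq. (19) then fixes $\alpha_{32}$. This in turn fixes $\alpha_{44}$ through Eq. (29). At 4PN order, Eq. (19) fixes the sum $\alpha_{42}+\alpha_{43}$. Collecting all terms,

$$\boxed{\begin{aligned}\hat A={}&1+\tfrac52Xu+\left(3+\tfrac18X+\tfrac{337}{28}X^2\right)u^2+\alpha_3u^3+\alpha_4u^4+\alpha_5u^5\\&+\tfrac{428}{35}X^2u^3\,\mathcal D\ln\tfrac r{R_0}-\tfrac{64}{5}X(11-9X)\,u^4\Lambda+\beta_5u^5\ln u\\&-\tfrac{6848}{525}\pi X(25-21X)\,u^{11/2}+O(u^6\ln^2u),\end{aligned}} \tag{30}$$

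where

$$\alpha_3=9+\left(\tfrac{1905}{256}\pi^2-\tfrac{3487}{16}\right)X+\left(\tfrac{161647}{840}-\tfrac{1905}{256}\pi^2\right)X^2+\tfrac{1033}{56}X^3+10X^4, \tag{31}$$

$$\boxed{\begin{aligned}\alpha_4={}&27+\left(\tfrac{4114603}{9600}-\tfrac{25337}{1024}\pi^2\right)X+\left(\tfrac{43453}{1024}\pi^2-\tfrac{203393953}{235200}\right)X^3\\&+\left(\tfrac{3091649}{5880}-\tfrac{4529}{256}\pi^2\right)X^4+30X^5+C\,X^2(1-X).\end{aligned}} \tag{32}$$

Here $C$ is a pure number. Neither $C$ nor the polynomial $\alpha_5$ is determined by our calculation.

### C. Scheme dependence and the remaining constant

For circular orbits, $\mathrm{Tr}\,\mathcal E^3\propto e_0(9e_2^2-e_0^2)$, and $\mathrm{Tr}\,\mathcal E\mathcal B^2=-9m_B^3M/r^{10}$ at leading order. After a rescaling of the $c_i$, the change of scheme (8) therefore adds

$$\delta\hat A=X^2u^3\left\{c_1\mathcal D+c_2X_B\left[1+\left(\tfrac32+3X\right)u\right]+c_3X_Bu\right\}. \tag{33}$$

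The last term has exactly the form of the term in $C$. Thus $C$ appears only in a sum with the $\mathcal E\mathcal B^2$ Love number of the star. A model that leaves this coupling free needs no further parameter at 4PN order. To predict that sum from an equation of state, however, one would need the value of $C$ in the scheme used for the stellar calculation.

Equation (31) is the known 3PN order, expressed in our scheme. We have not converted it to the minimal-subtraction scheme of Refs. [4,5]. The 4PN result can nevertheless be used in that scheme, or in any other. The coefficients $\alpha_{40}$, $\alpha_{41}$ and $\alpha_{45}$ are unchanged by Eq. (33), and so are the combinations

$$\alpha_{44}-\alpha_{32}-4\alpha_{33}=\tfrac{76313}{294}-\tfrac{41}{4}\pi^2,\qquad \left[\alpha_4-\tfrac32\alpha_3\right]_{X=1}=\tfrac{20181127}{156800}. \tag{34}$$

Given $\alpha_3$ in any scheme, these relations fix $\alpha_4$ in that scheme up to the term in $C$.

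### D. Equal masses

At $X=\frac12$, the three coefficients in Eq. (28) are $-41.6$, $171.4$ and $-297.1$. Keeping only the previously known terms linear in $X$ would give $-70.4$, $314.6$ and $-512.2$. That truncation overestimates them by about 70–85%.

We also have $\alpha_3\simeq-30.6$ and $\alpha_4\simeq86.3+C/8$. At $u=0.136$, the late-inspiral value considered in Ref. [2], the terms through 4PN order correspond to an effective parameter

$$\bar\alpha_2=\frac{\hat A-1-\frac54u}{u^2}\simeq2.0+0.4\ln\frac r{R_0}+0.0023\,C .$$

Unless $C$ is of order $10^4$, the adiabatic quadrupole coupling through 4PN order, in our scheme, cannot produce $\bar\alpha_2\gtrsim40$. The excess would have to come from other couplings, such as dynamical and nonlinear tides, from higher orders, or from numerical error.

## VI. Conclusions

We have extended the tidal amplification factor of the EOB potential beyond 3PN order, for arbitrary mass ratio.

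1. The runaway solution gives an exact constraint on the conservative dynamics of circular binaries. It reproduces the point-mass relation (23) and, with the two extreme-mass-ratio limits, the 2PN tidal term.

2. The 4PN term is given by Eqs. (30) and (32). Of its six polynomial coefficients, two were known before. We have fixed three more combinations, and shown that the last is degenerate with the $\mathcal E\mathcal B^2$ Love number.

3. All logarithmic and half-integer terms through 5.5PN order are determined. In the heavy-star limit the 4PN term is complete.

We have not computed $C$ or the nonlogarithmic 5PN term. We have also not extended the tidal waveform, and have made no new comparison with simulations. The constant $C$ would follow from the $O(\Gamma^2-1)$ correction to the runaway solution, once a scheme for $c_3$ is chosen. That correction is a stationary perturbation problem on an explicit background.

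## Appendix A: Transcription of the self-force result

Let $y=(m_B\Omega)^{2/3}$. Reference [7] gives, to first order in $X$,

$$m_B^4z_A^4\,\mathcal E_{ab}\mathcal E^{ab}=6y^6\left[1-3y+3y^2+X\hat\delta(y)\right],$$

with

$$\begin{aligned}\hat\delta(u)={}&-2+11u-\tfrac{23}{4}u^2+\left(\tfrac{593}{256}\pi^2-\tfrac{2407}{24}\right)u^3\\&+\left(\tfrac{2339879}{4800}-\tfrac{12983}{1024}\pi^2-\tfrac{384}{5}\Lambda\right)u^4\\&+\left(\tfrac{51584}{105}\ln u+\text{const}\right)u^5-\tfrac{27392}{175}\pi u^{11/2}+\dots\end{aligned}$$

From Eqs. (3) and (6),

$$\hat A=\frac{\sigma\,(A'/2)^2}{(hz_A)^3X_B^2}\left[1-3y+3y^2+X\hat\delta\right].$$

Write $A^0=1-2u+\nu a(u)+O(\nu^2)$ and $\sigma_0=\sqrt{1-3u}$. Equation (3) gives $\ln(y/u)=-X\left[\frac23(1-2u)/\sigma_0+\frac16a'\right]$. Using Eq. (4) as well,

$$\begin{aligned}\partial_X\hat A\big|_{X=0}={}&\frac{1-3u+3u^2}{\sigma_0^2}\left[5-a'-\frac3{\sigma_0}-\frac{5a+ua'}{2\sigma_0^2}\right]\\&+\frac1{\sigma_0^2}\left[\hat\delta+u(1-2u)\left(\frac{2(1-2u)}{\sigma_0}+\frac{a'}2\right)\right].\end{aligned}$$

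Inserting Eq. (2) gives Eq. (16). Including the higher terms of Eq. (27) in $a(u)$ gives, in addition, $\frac{66056}{105}u^5\ln u-\frac{6848}{21}\pi u^{11/2}$.

## Appendix B: Quadrupole field of the heavy star

Let $u=m_A/r$, $f=1-2u$, $w=\omega^2r^2$ and $D=r\,d/dr$. The $\ell=2$ Regge–Wheeler equation is

$$(D-3)(D+2)\psi-2u(D-3)(D+1)\psi+\frac wf\psi=0. \tag{B1}$$

With $\chi=fD\psi$, Chandrasekhar's transformation gives the Zerilli function $\left[1+\frac{3u^2f}{2(2+3u)}\right]\psi+\frac u2\chi$. The standard reconstruction [23] of $h_{tt}=fHY_{2m}$ and $h_{\phi\phi}=r^2\sin^2\theta\,KY_{2m}$ then yields

$$rK=\left(3+\tfrac32u-3u^2-\tfrac12uw\right)\psi+\left(1+\tfrac32u\right)\chi,$$

$$rfH=\left[3(1-u)f-w\left(1+\tfrac12u-\tfrac32u^2\right)\right]\psi+\left(1-3u-\tfrac12uw\right)\chi .$$

On the orbit $r^2\Omega^2=u$, so that

$$g_m=r^3(fH+uK)\big|_{w=m^2u}. \tag{B2}$$

We need the solution that behaves as $r^{-2}$ in the near zone and is time symmetric in the wave zone. Through 4PN order it is

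$$r^2\psi=\left[1+\tfrac{214}{105}u^2w\ln\tfrac r{R_0}\right]\sum_{j+k\le4}c_{jk}u^jw^k-\tfrac4{45}uw^3\left[\ln(2\omega r)+\gamma_E\right], \tag{B3}$$

with the following coefficients.

| $c_{jk}$ | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
|---|---|---|---|---|---|
| $k=0$ | $1$ | $5/3$ | $20/7$ | $5$ | $80/9$ |
| $k=1$ | $1/6$ | $7/6$ | $0$ | $-8209/1890$ | |
| $k=2$ | $1/24$ | $7/24$ | $1573/1890$ | | |
| $k=3$ | $-1/144$ | $203/1200$ | | | |
| $k=4$ | $1/3456$ | | | | |

Substitution in Eq. (B1) fixes both logarithmic terms and every entry except $c_{21}$ and $c_{13}$. These two multiply the homogeneous powers $r^{-2}$ and $r^3$ in $\psi$. The choice $c_{21}=0$ defines $R_0$, and hence $c_1$.

The value of $c_{13}$ comes from the wave zone. With $\xi=\omega r$, the outgoing solution of Eq. (B1) to first order in $m_A\omega$ is $\omega^2(\psi_0+m_A\omega\psi_1)$, where

$$\psi_0=e^{i\xi}\,\frac{1-i\xi-\xi^2/3}{\xi^2},$$

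$$\psi_1=\frac{\psi_0}\xi-\frac{\psi_0'}3+e^{i\xi}\left(i-\frac3\xi\right)+2i\left[\psi_0\ln(-2i\xi e^{\gamma_E})+\psi_0^*E_1(-2i\xi)\right].$$

Here $E_1$ is the exponential integral. One verifies that $(\partial_\xi^2+1-6/\xi^2)\psi_1=\xi^{-3}(6-2\xi\partial_\xi-4\xi^2)\psi_0$, as Eq. (B1) requires.

The expansion of $\psi_1$ at small $\xi$ has no $\xi^{-2}$ term. The real part of its $\xi^3$ coefficient is

$$\tfrac1{432}+\tfrac1{24}+\tfrac{169}{1350}-\tfrac4{45}\left[\ln2\xi+\gamma_E\right].$$

The time-symmetric solution is the real part, so $c_{13}=203/1200$. Equations (B2) and (B3) then give Eqs. (17) and (18).

Finally, the tail logarithm in Eq. (B3) multiplies the growing solution $r^3(1-w/14+\dots)$. For that solution, Eq. (B2) with $m=2$ is proportional to $6(1-\frac{85}{21}u)$. The tail part of $\hat A(u;1)$ is therefore

$$-\tfrac{128}{5}u^4\left(1-\tfrac{85}{21}u\right)\left(1+\tfrac32u\right)\ln u=\left(-\tfrac{128}{5}u^4+\tfrac{6848}{105}u^5+\dots\right)\ln u,$$

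in agreement with Eq. (28).
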